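\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\age}{\mathrm{Age}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\quo}[1]{#1/{\sim}}

\begin{document}

\title[Ramsey expansions of homogeneous directed graphs]{A short proof of the Ramsey expansion theorem for homogeneous directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jasi\'nski, Laflamme, Nguyen Van Th\'e and Woodrow found, for every countable homogeneous directed graph, a precompact Ramsey expansion with the expansion property, and so determined the universal minimal flow of its automorphism group.

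We give a short proof of their theorem, with the same expansions. The Ramsey property is obtained from the classical theorems on ordered structures and partial orders by writing each vertex as a pair of coordinates. For the expansion property, we show that in a Ramsey class with a finite binary language it only has to be tested on structures with two elements.
\end{abstract}

\maketitle

\section{Introduction}

Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT} showed that the universal minimal flow of the automorphism group of a homogeneous structure can be read off from a suitable Ramsey class of ordered structures. Nguyen Van Th\'e \cite{NVT} extended this to precompact expansions. Jasi\'nski, Laflamme, Nguyen Van Th\'e and Woodrow \cite{JLNW} then found such an expansion for every directed graph in Cherlin's classification \cite{C}. Their proof uses a variant of the partite construction and several iterated product arguments, and it establishes the expansion property separately for each family. Pawliuk and Soki\'c \cite{PS} later gave a detailed proof of the expansion property for the family $\hat{\m T}$. General theorems such as those of \cite{EHN,HN} now supply many Ramsey classes, but they rest on further partite constructions and leave the expansion property to be checked. See \cite{HK} for a survey.

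Our purpose is to derive the whole theorem from two short lemmas. The first transfers the Ramsey property along a coding of vertices by pairs. The second reduces the expansion property to structures with two elements. With these in hand, each family takes a few lines. For example, the semigeneric directed graph, which is the hardest case in \cite{JLNW}, is coded in the square of an ordered graph, and its expansion property is checked on the directed $4$-cycle.

We take as known Cherlin's classification, basic Fra\"iss\'e theory, and the two classical Ramsey theorems stated in Section~\ref{s:list}. All of these are also taken as known in \cite{JLNW}, and no result of that paper is used.

\bigskip

We write $[n]=\{0,\dots,n-1\}$. Structures are relational and countable, $A$ is the universe of $\m A$, and $\emb(\m A,\m B)$ is the set of embeddings of $\m A$ into $\m B$. The symbol
\[ \m C\longrightarrow(\m B)^{\m A}_r \]
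means that for every colouring $\chi$ of $\emb(\m A,\m C)$ with $r$ colours there is $f\in\emb(\m B,\m C)$ such that $\chi(fg)$ is the same for all $g\in\emb(\m A,\m B)$. A class has the \emph{Ramsey property} if it contains such a $\m C$ for all its members $\m A,\m B$ and all $r$. We call it a \emph{Ramsey class} if it also has the joint embedding property.

Let $\K=\age(\m F)$. By an \emph{expansion class} of $\K$ we mean a class $\K^*$, closed under isomorphisms and substructures, whose members are members of $\K$ equipped with a linear order $<$ and with further relations from a fixed finite list of unary and binary symbols. We require that every $\m A\in\K$ have an expansion in $\K^*$, and ``expansion of $\m A$'' always means one in $\K^*$. The members of $\K^*$ are rigid, so colouring embeddings is the same as colouring copies. The class is also \emph{precompact}: each $\m A$ has finitely many expansions.

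A structure $\m B\in\K$ is a \emph{witness} for $\m A\in\K$ if every expansion of $\m A$ embeds in every expansion of $\m B$. The class $\K^*$ has the \emph{expansion property} if every $\m A\in\K$ has a witness. The link with dynamics is the following.

\begin{thm}[\cite{NVT}]\label{t:NVT}
Let $\m F$ be a countably infinite homogeneous structure, and let $\m F^*$ be a homogeneous precompact relational expansion of $\m F$. Suppose that $\age(\m F^*)$ consists of rigid structures and has the Ramsey property and the expansion property relative to $\age(\m F)$. Then the universal minimal flow of $\aut(\m F)$ is the closure of the orbit of $\m F^*$ under the logic action.
\end{thm}

Here is the result to be proved. The expansions are listed in Section~\ref{s:end}.

\begin{thm}[\cite{JLNW}]\label{t:main}
Every countable homogeneous directed graph $\m F$ has a homogeneous expansion $\m F^*$, by a linear order and finitely many unary and binary relations, whose age has the Ramsey property and the expansion property relative to $\age(\m F)$. The universal minimal flow of $\aut(\m F)$ is the space of all expansions of $\m F$ whose finite substructures embed in $\m F^*$.
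\end{thm}

\section{Homogeneous Directed Graphs}\label{s:list}

A \emph{directed graph} is a set with an irreflexive asymmetric relation $\to$. We write $I_n$ for the edgeless one on $n\le\omega$ vertices and $C_n$ for the directed $n$-cycle. In the presence of a linear order, an edge $x\to y$ is \emph{forward} if $x<y$ and \emph{backward} otherwise. A \emph{labelling} is a map $c$ from the vertices to a fixed finite set, recorded by one unary predicate for each value.

By Cherlin's theorem \cite{C}, every countable homogeneous directed graph occurs in the following list. Here $\m T$ ranges over the homogeneous tournaments $I_1$, $C_3$, $\Q$, $\m S(2)$, $T^\omega$. Each graph is described, usually through its age, in the section indicated.

\begin{enumerate}
\item[1.] The finite ones, $I_\omega$, $\Q$, $\mathcal P$, $\Gamma_n$ (including $T^\omega=\Gamma_1$), and the $\mathcal T$-generic graphs (Section~\ref{s:basic}).
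\item[2.] $\m S(2)$, $\m S(3)$ and $\mathcal P(3)$ (Section~\ref{s:twist}).
\item[3.] $\m T[I_n]$ and $I_n[\m T]$ for $n\le\omega$ (Section~\ref{s:lex}).
\item[4.] $\hat{\m T}$ for $\m T=\Q$ and $\m T=T^\omega$ (Section~\ref{s:hat}).
\item[5.] The generic complete $n$-partite graphs $n*I_\omega$ for $2\le n\le\omega$ (Section~\ref{s:part}).
\item[6.] The semigeneric graph (Section~\ref{s:semi}).
\end{enumerate}

We use two Ramsey theorems. A structure is \emph{irreducible} if any two distinct elements occur together in a tuple of one of its relations.

\begin{thm}[Ne\v set\v ril--R\"odl \cite{NR1,NR2}]\label{t:NR}
Let $L$ be a finite relational language and $\mathcal F$ a set of finite irreducible $L$-structures. The finite $L$-structures embedding no member of $\mathcal F$, equipped with arbitrary linear orders, form a Ramsey class.
\end{thm}

In particular, finite chains form a Ramsey class, and so do finite ordered undirected graphs.

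\begin{thm}[\cite{NR3,PTW}; see \cite{M} for a short proof]\label{t:po}
The structures $(A,\prec,<)$, where $\prec$ is a strict partial order on a finite set and $<$ is a linear extension of $\prec$, form a Ramsey class.
\end{thm}

\section{A Ramsey Lemma for Codings}

We regard a class of finite structures as a category whose morphisms are the embeddings. We also allow classes $\cL_1\times\cL_2$ of pairs of structures, where an embedding is a pair of embeddings.

\begin{defin}
A \emph{coding} of a class $\mathcal M$ in a class $\cL$ consists of a functor $\m A\mapsto\m A^\flat$ from $\mathcal M$ to $\cL$, a functor $\m C\mapsto\m C^\sharp$ from $\cL$ to $\mathcal M$, and embeddings $\eta_{\m A}$ of $\m A$ into $(\m A^\flat)^\sharp$, such that
\begin{equation}\label{e:nat}
\eta_{\m B}\,g=(g^\flat)^\sharp\,\eta_{\m A}\qquad\text{for all }g\in\emb(\m A,\m B).
\end{equation}
\end{defin}

\begin{lem}\label{l:code}
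A class with a coding in a Ramsey class is a Ramsey class.
\end{lem}

\begin{proof}
If $\m A^\flat$ and $\m B^\flat$ embed in $\m C$, then $\m A$ and $\m B$ embed in $\m C^\sharp$. This gives joint embedding.

Now let $\m C\longrightarrow(\m B^\flat)^{\m A^\flat}_r$, and let $\chi$ be an $r$-colouring of $\emb(\m A,\m C^\sharp)$. Give $e\in\emb(\m A^\flat,\m C)$ the colour $\chi(e^\sharp\eta_{\m A})$, and take a monochromatic $f\in\emb(\m B^\flat,\m C)$. By \eqref{e:nat}, $f^\sharp\eta_{\m B}\,g=(fg^\flat)^\sharp\eta_{\m A}$ for every $g\in\emb(\m A,\m B)$. Hence $f^\sharp\eta_{\m B}$ is monochromatic for $\chi$.
\end{proof}

In our codings the universe of $\m C^\sharp$ is a Cartesian product, on which embeddings act coordinatewise. Each coordinate of $\eta(x)$ is the vertex $x$, its label $c(x)$, or its class $[x]$ under an equivalence relation that embeddings respect. These all commute with embeddings, so \eqref{e:nat} is automatic.

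\begin{lem}\label{l:prod}
If $\cL_1$ and $\cL_2$ are Ramsey classes, then so is $\cL_1\times\cL_2$.
\end{lem}

\begin{proof}
Joint embedding is clear. Choose $\m C_2\longrightarrow(\m B_2)^{\m A_2}_r$, and then $\m C_1\longrightarrow(\m B_1)^{\m A_1}_s$ with $s=r^{|\emb(\m A_2,\m C_2)|}$. Given an $r$-colouring $\chi$ of pairs of embeddings, colour $e\in\emb(\m A_1,\m C_1)$ by the function $\chi(e,\cdot)$. On some copy of $\m B_1$ this function does not depend on $e$, and it is then constant on some copy of $\m B_2$.
\end{proof}

\begin{rem}
Neither lemma is new. Lemma~\ref{l:code} is a case of the transfer along adjunctions and pre-adjunctions of Ma\v sulovi\'c and Scow \cite{MS,M}, and is closely related to Scow's semi-retractions \cite{Sc}. Lemma~\ref{l:prod} is the product Ramsey theorem for structures; see Soki\'c \cite{So}. What matters here is the choice of codings.
\end{rem}

\section{An Expansion Lemma for Pairs}

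Let $\m F$ be infinite, and let $\K^*$ be an expansion class of $\K=\age(\m F)$. Write $\tp(x,y)$ for the quantifier-free type of a pair, where $x=y$ is allowed. Let $\Theta$ be the finite set of types of pairs that occur in $\K^*$. Since the language is binary, a member of $\K^*$ is determined by the types of its pairs.

\begin{defin}
A map $\tau\colon\Theta\to\Theta$ \emph{applies} to an expansion $\m B^*$ of $\m B$ if there is an expansion $\tau\m B^*$ of the same $\m B$ such that
\[ \tp_{\tau\m B^*}(x,y)=\tau\bigl(\tp_{\m B^*}(x,y)\bigr)\qquad\text{for all }x,y\in B. \]
A \emph{rule} is a map that applies to every member of $\K^*$. A member of $\K^*$ is \emph{unavoidable} if it embeds in every expansion of some $\m W\in\K$.
\end{defin}

Note that a composition of rules is a rule.

\begin{lem}\label{l:exp}
If $\K^*$ is a Ramsey class, the following are equivalent.
\begin{enumerate}
\item[i)] $\K^*$ has the expansion property.
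\item[ii)] Every two-element member of $\K^*$ is unavoidable.
\item[iii)] Every rule is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly i) implies ii). Assume ii), and let $\tau$ be a rule and $\theta\in\Theta$. By joint embedding, $\theta$ occurs in a two-element member of $\K^*$, and hence in every expansion of some $\m W$. In particular it occurs in one of the form $\tau\m W^*$, so it is in the range of $\tau$.

Assume iii), and suppose that $\m A\in\K$ has no witness. Call a member of $\K^*$ \emph{deficient} if some expansion of $\m A$ does not embed in it. Thus every member of $\K$ has a deficient expansion. Say that a map $\tau\colon\Theta\to\Theta$ \emph{spoils} $\m B^*$ if it applies to $\m B^*$ and $\tau\m B^*$ is deficient. In that case $\tau$ spoils every structure that embeds in $\m B^*$.

Every $\m B^*\in\K^*$ is spoiled by some map. Indeed, the pairs of a given type correspond to the embeddings of a single structure with at most two elements. Using the Ramsey property once for each type, we obtain $\m C^*$ such that, for any colouring of its pairs by $\Theta$, there is a copy of $\m B^*$ in which the colour of a pair depends only on its type. Take a deficient expansion of the reduct $\m C$, and colour each pair by its type in that expansion. On the resulting copy of $\m B^*$, the colour is a function $\tau$ of the type. Extended arbitrarily to $\Theta$, this function spoils $\m B^*$.

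It follows that a single $\tau$ spoils all members of $\K^*$. Otherwise, choose an unspoiled structure for each of the finitely many maps; a joint extension of these would be spoiled by no map. This $\tau$ is a rule, so by iii) it is a permutation of $\Theta$, and $\tau^k$ is the identity for some $k\ge1$. Then every $\m B^*=\tau(\tau^{k-1}\m B^*)$ is deficient. But by joint embedding some $\m B^*$ embeds all of the finitely many expansions of $\m A$, a contradiction.
\end{proof}

\begin{rem}
Colouring pairs by comparing two expansions is the classical way to deduce the ordering property from the Ramsey property \cite{N}, and it is used repeatedly in \cite{JLNW}. Rules are behaviours of canonical functions in the sense of \cite{BPT}. Such functions are iterated in a similar way by Mottet and Pinsker \cite{MP}, and Hadek \cite{H} relates the expansion property to surjectivity of homomorphisms between expansions. We are not aware of an earlier statement of the test ii).
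\end{rem}

In each of the following sections we define an expansion class $\K^*$ of $\K=\age(\m F)$, show that it is a Ramsey class, and verify the expansion property.

\section{Finite graphs, $I_\omega$, $\Q$, $\mathcal P$, $\Gamma_n$, $\mathcal T$-generic}\label{s:basic}

If $\m F$ is finite, fix a linear order on it and give each vertex its own label. Call the result $\m F^*$, and put $\K^*=\age(\m F^*)$. A structure has at most one embedding into $\m F^*$, and every expansion of $\m F$ is isomorphic to $\m F^*$. So $\m F^*$ is homogeneous, $\K^*$ is a Ramsey class, and $\m F$ is a witness for every member of $\K$.

The ages of $\Q$ and $\mathcal P$ consist of the finite strict linear orders and the finite strict partial orders, with $\to$ as the order. We expand them by all linear extensions.

The age of $\Gamma_n$, for $n\ge1$, consists of the finite directed graphs omitting $I_{n+1}$. The age of the $\mathcal T$-generic graph consists of those omitting a given set $\mathcal T$ of finite tournaments, each with at least three vertices. We expand these two ages, and that of $I_\omega$, by all linear orders.

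\begin{thm}\label{t:basic}
For $I_\omega$, $\Q$, $\mathcal P$, $\Gamma_n$ and the $\mathcal T$-generic graphs, $\K^*$ is a Ramsey class with the expansion property.
\end{thm}

\begin{proof}
For $I_\omega$ and $\Q$ the class is essentially that of finite chains, and for $\mathcal P$ it is the class of Theorem~\ref{t:po}. In the $\mathcal T$-generic case, apply Theorem~\ref{t:NR}, forbidding loops, $2$-cycles and the members of $\mathcal T$. For $\Gamma_n$, describe an ordered directed graph by two undirected graphs, one formed by its non-edges and the other by its backward edges. The only constraints are that the two graphs share no edge and that the first has no clique of size $n+1$. So Theorem~\ref{t:NR} applies again.

We check ii) of Lemma~\ref{l:exp}. A non-edge has only one expansion up to isomorphism, as does an edge in the case of $\Q$ or $\mathcal P$. These expansions are therefore unavoidable. In the remaining cases an edge may be forward or backward, and a linearly ordered directed cycle has edges of both kinds. Take $\m W=C_3$ for $\Gamma_n$, and $\m W=C_4$ in the $\mathcal T$-generic case.
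\end{proof}

\section{$\m S(2)$, $\m S(3)$, $\mathcal P(3)$}\label{s:twist}

For $n\in\{2,3\}$, the vertices of $\m S(n)$ form a countable dense subset of the circle $\mathbb R/n\Z$ in which no two points differ by an integer, and $x\to y$ iff $y-x\in(0,1)$. Write $x=c(x)+t(x)$ with $c(x)\in\Z_n$ and $t(x)\in[0,1)$, and put $x\prec y$ iff $t(x)<t(y)$. For $x\prec y$ we then have
\begin{equation}\label{e:twist}
x\to y\iff c(x)=c(y),\qquad\quad y\to x\iff c(x)=c(y)+1.
\end{equation}
By density, $\age(\m S(n))$ consists of the directed graphs obtained by \eqref{e:twist} from finite chains labelled by $\Z_n$.

The age of $\mathcal P(3)$ is obtained from finite partial orders $\prec$ labelled by $\Z_3$. Let $p(x,y)$ be $1$ if $x\prec y$, $-1$ if $y\prec x$, and $0$ otherwise, and set
\[ x\to y\iff p(x,y)+c(x)-c(y)\equiv1\pmod 3. \]
On comparable pairs this is again \eqref{e:twist}, with $n=3$.

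In all three cases $\prec$ is determined on each pair by $\to$ and $c$, and it coincides with $\to$ among vertices of equal label. Let $\K^*$ consist of the structures $(A,\to,c,<)$, where $\to$ arises from $\prec$ and $c$ as above and $<$ is a linear extension of $\prec$. For $\m S(n)$ this means that $<$ equals $\prec$. We may thus identify the members of $\K^*$ with the labelled structures $(A,\prec,<,c)$. The results for $\m S(n)$ were first obtained in \cite{LNS,NVT}.

\begin{thm}
For $\m S(2)$, $\m S(3)$ and $\mathcal P(3)$, $\K^*$ is a Ramsey class.
\end{thm}

\begin{proof}
We code in chains for $\m S(n)$, and in the class of Theorem~\ref{t:po} for $\mathcal P(3)$. Let $\m A^\flat=(A,\prec,<)$. Let $\m C^\sharp$ be $C\times[n]$, ordered lexicographically and labelled by the second coordinate, with $(u,i)\prec(v,j)$ iff $u\prec v$, or $u=v$ and $i<j$. Then $\eta(x)=(x,c(x))$ is an embedding, and Lemma~\ref{l:code} applies.
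\end{proof}

\begin{thm}
These three classes have the expansion property.
\end{thm}

\begin{proof}
We check iii) of Lemma~\ref{l:exp}. A rule $\tau$ acts on the types of pairs $(x,x)$, and hence on labels. Consider a chain $x\prec y\prec z$ with labels $i,i+1,i$. By \eqref{e:twist} we have $x\to z\to y$ but not $x\to y$. Since $\to$ is transitive among vertices of equal label, $\tau$ cannot send $i$ and $i+1$ to the same label. As $n\le3$, any two distinct labels are cyclically consecutive, so $\tau$ permutes the labels.

The rule $\tau^6$ therefore preserves labels, and hence preserves $\prec$. It suffices to show that it also preserves $<$, for then it is the identity and $\tau$ is surjective. This is in question only for incomparable pairs, in the case of $\mathcal P(3)$. Write $<'$ for the order produced by $\tau^6$; it extends $\prec$.

Take $x<y<z$, all with label $i$, where the only comparability is $x\prec z$. If $\tau^6$ reversed incomparable pairs with labels $i,i$, we would get $z<'y<'x$, contradicting $x\prec z$. So it preserves their order. Now take $x<y<z$ with labels $i,i,j$, where the only comparability is $y\prec z$. Then $x<'y<'z$, so the order of incomparable pairs with labels $i,j$ is preserved too.
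\end{proof}

\section{$\m T[I_n]$, $I_n[\m T]$}\label{s:lex}

The product $\m X[\m Y]$ has vertex set $X\times Y$, with $(u,v)\to(u',v')$ iff $u\to u'$, or $u=u'$ and $v\to v'$. Its \emph{parts} are the sets $\{u\}\times Y$. Here one of $\m X,\m Y$ is a homogeneous tournament and the other is $I_n$ with $n\le\omega$, so both factors have been treated above. Let $\mathcal X^*$ and $\mathcal Y^*$ be their expansion classes.

Two distinct vertices lie in the same part iff they are non-adjacent in the case of $\m T[I_n]$, and iff they are adjacent in the case of $I_n[\m T]$. Embeddings therefore respect parts. From now on, $[x]$ denotes the part of $x$ and $\quo{A}$ the set of parts of $\m A$.

For $\m C\in\mathcal X^*$ and $\m D\in\mathcal Y^*$, order $\m C[\m D]$ lexicographically, and give $(u,v)$ the $\m X$-label of $u$ and the $\m Y$-label of $v$, where these exist. Let $\K^*$ consist of the structures that embed in some $\m C[\m D]$. Each $\m A\in\K^*$ has a quotient $\quo{\m A}\in\mathcal X^*$, and each of its parts gives a member of $\mathcal Y^*$. The structure $\m A$ is determined by its quotient and its parts. (For such compositions in general, see \cite{PS}.)

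\begin{thm}
For $\m X[\m Y]$, $\K^*$ is a Ramsey class.
\end{thm}

\begin{proof}
For $\m A\in\K^*$ we define $\Sigma\m A\in\mathcal Y^*$ and a map $\rho$ from $A$ to $\Sigma\m A$ that is an embedding on each part.

If $\m Y$ is finite, let $\Sigma\m A=\m Y^*$, let $\Sigma$ send every embedding to the identity, and let $\rho(x)$ be the vertex with the same $\m Y$-label as $x$. If $\m Y$ is infinite, let $\Sigma\m A$ be the set $A$ with its order and $\m Y$-labels, and let $\rho(x)=x$. For $\m Y=I_\omega,\Q,\m S(2)$, the order and labels determine the edges of $\Sigma\m A$. For $\m Y=T^\omega$, keep the edges inside the parts and join different parts by forward edges.

Now $\m A^\flat=(\quo{\m A},\Sigma\m A)$, $(\m C,\m D)^\sharp=\m C[\m D]$ and $\eta(x)=([x],\rho(x))$ define a coding of $\K^*$ in $\mathcal X^*\times\mathcal Y^*$. Apply Lemmas~\ref{l:prod} and~\ref{l:code}.
\end{proof}

\begin{thm}
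This class has the expansion property.
\end{thm}

\begin{proof}
Given $\m A\in\K$, let $\m U\in\age(\m X)$ be a witness for $\quo{\m A}$, and let $\m V\in\age(\m Y)$ contain a witness for each part of $\m A$. Take any expansions $\m A^*$ of $\m A$ and $\m B^*$ of $\m U[\m V]$. Embed $\quo{\m A^*}$ in $\quo{\m B^*}$, and then embed each part of $\m A^*$ in the part of $\m B^*$ assigned to it. Together these maps embed $\m A^*$ in $\m B^*$.
\end{proof}

\section{$\hat{\m T}$}\label{s:hat}

The \emph{double} $\hat{\m U}$ of a tournament $\m U$ has vertex set $U\times[2]$, with
\[ (u,i)\to(v,j)\iff(u\to v\text{ and }i=j)\ \text{ or }\ (v\to u\text{ and }i\ne j). \]
Its parts $\{u\}\times[2]$ are the classes of non-adjacency, and any two of them form a $C_4$. For $\m T=\Q$ or $T^\omega$, the age of $\hat{\m T}$ consists of the graphs that embed in the double of a member of $\age(\m T)$.

Let $\cL$ be the expansion class of $\age(\m T)$ from Section~\ref{s:basic}. For $\m C\in\cL$, order $\hat{\m C}$ lexicographically and label it by the second coordinate. Let $\K^*$ consist of the structures that embed in some such $\hat{\m C}$.

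\begin{thm}
For $\hat{\m T}$, $\K^*$ is a Ramsey class.
\end{thm}

\begin{proof}
For $\m A\in\K^*$ let $\m A^\flat$ be the ordered set $\quo{A}$, where $[x]\to[y]$ iff $x\to y$ and $c(x)=c(y)$, or $y\to x$ and $c(x)\ne c(y)$. If $\m A\subseteq\hat{\m C}$, this is just the projection of $\m A$ to $\m C$, so it is well defined and lies in $\cL$. With $\m C^\sharp=\hat{\m C}$ and $\eta(x)=([x],c(x))$ we obtain a coding in $\cL$.
\end{proof}

\begin{thm}
This class has the expansion property.
\end{thm}

\begin{proof}
We check ii) of Lemma~\ref{l:exp}. Every expansion of a double $\hat{\m U}$ has both labels in each part, so it is isomorphic to $\hat{\m C}$ for some $\m C\in\cL$. It contains all two-element members of $\K^*$ as soon as $\m C$ contains all two-element members of $\cL$. For $\m T=\Q$, a single edge $\m U$ therefore suffices.

For $\m T=T^\omega$, let $\m U$ be $C_3$ together with a vertex dominating it. Then some out-neighbourhood in $\hat{\m U}$ contains $C_3$. If $\m C$ lacked forward edges or backward edges, it would be transitive. But then every out-neighbourhood in $\hat{\m C}$ would be transitive: that of $(v,i)$ is the union of the transitive sets $\{(u,i):v\to u\}$ and $\{(u,1-i):u\to v\}$, and the first dominates the second. So $\m C$ has edges of both kinds.
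\end{proof}

\section{Complete $n$-partite directed graphs}\label{s:part}

A directed graph is \emph{complete multipartite} if non-adjacency is an equivalence relation; its classes are the parts. The age of $n*I_\omega$ consists of the finite such graphs with at most $n$ parts. An order is \emph{convex} if the parts are intervals.

For $n=\omega$, we expand by all convex orders. For finite $n$, we expand by a labelling $c\colon A\to[n]$ whose non-empty fibres are the parts, and an order in which $c(x)<c(y)$ implies $x<y$.

\begin{thm}
For $n*I_\omega$, $\K^*$ is a Ramsey class.
\end{thm}

\begin{proof}
We code in ordered undirected graphs. Let $\m A^\flat$ be the disjoint union of $\quo{A}$ and $A$, each with its own order and with $\quo{A}$ placed first. Its edges are the forward edges of $\m A$.

Given an ordered graph $\m C$, put $J=[n]$ if $n$ is finite and $J=C$ otherwise. Let $\m C^\sharp$ be $J\times C$, ordered lexicographically, with parts $\{i\}\times C$. For finite $n$, label it by the first coordinate. For $i<j$, put $(i,u)\to(j,v)$ if $\{u,v\}$ is an edge of $\m C$, and $(j,v)\to(i,u)$ otherwise.

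Set $\eta(x)=(c(x),x)$ for finite $n$, and $\eta(x)=([x],x)$ for $n=\omega$. This map preserves parts, labels and order. For $x<y$ in different parts, $\eta(x)\to\eta(y)$ iff $\{x,y\}$ is an edge of $\m A^\flat$, that is, iff $x\to y$. So $\eta$ is an embedding, and Lemma~\ref{l:code} applies.
\end{proof}

\begin{thm}
This class has the expansion property.
\end{thm}

\begin{proof}
We check ii) of Lemma~\ref{l:exp}. For $n=\omega$, every expansion of $C_4$ contains a non-edge, a forward edge and a backward edge. For finite $n$, take the double of a tournament with $n$ vertices. Every expansion of it has a non-edge within each label, and edges in both directions between any two labels.
\end{proof}

\section{Semigeneric}\label{s:semi}

The age $\mathcal S$ of the semigeneric graph consists of the finite complete multipartite graphs satisfying a parity condition: the number of edges directed from two vertices of one part to two vertices of another part is always even. We identify relations with their characteristic functions, write $E(x,y)$ for $x\to y$, and compute modulo $2$.

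Let $\mathcal S^*$ consist of the finite complete multipartite graphs with a convex order $<$ and a binary relation $R$ such that $R$ holds only between different parts, $R(x,y)$ depends only on $[x]$ and $y$, and
\begin{equation}\label{e:semi}
E(x,y)=R(x,y)+R(y,x)\qquad\text{whenever }[x]<[y].
\end{equation}

\begin{lem}
$\mathcal S^*$ is an expansion class of $\mathcal S$.
\end{lem}

\begin{proof}
Sum \eqref{e:semi} over two vertices $x$ of one part and two vertices $y$ of a later part. Every term on the right occurs twice. So an even number of the four edges go forward, and an even number go backward.

Conversely, let $\m A\in\mathcal S$ and fix a convex order. For each pair of parts $P<Q$ choose $a\in P$ and $b\in Q$, and for $x\in P$, $y\in Q$ put
\[ R(x,y)=E(a,y),\qquad R(y,x)=E(x,b)+E(a,b). \]
Then \eqref{e:semi} is trivial if $x=a$ or $y=b$. Otherwise it is the parity condition for $\{a,x\}$ and $\{b,y\}$.
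\end{proof}

\begin{rem}
In \cite{JLNW} one adds a new vertex $t_P$ to each part $P$, staying within $\mathcal S$ and with $t_P\to t_Q$ for $P<Q$, and lets $R(x,y)$ mean $t_{[x]}\to y$. This gives the same class. The parity condition for $\{x,t_{[x]}\}$ and $\{y,t_{[y]}\}$ is exactly \eqref{e:semi}. Conversely, a member of $\mathcal S^*$ acquires such vertices if we set $R(x,t_Q)=1$ iff $[x]<Q$, and define the new edges by \eqref{e:semi}. A similar use of potentials for a parity condition, for hypertournaments, appears in \cite{K}.
\end{rem}

\begin{thm}
$\mathcal S^*$ is a Ramsey class.
\end{thm}

\begin{proof}
We code in ordered undirected graphs. Let $\m A^\flat$ be the disjoint union of $\quo{A}$ and $A$, ordered as in Section~\ref{s:part}, whose edges are the pairs $\{[x],y\}$ with $R(x,y)$. Let $\m C^\sharp$ be $C\times C$, ordered lexicographically, with parts $\{u\}\times C$. Let $R((u,v),(u',v'))$ hold iff $u\ne u'$ and $\{u,v'\}$ is an edge of $\m C$, and direct the edges between parts according to \eqref{e:semi}. Then $\m C^\sharp\in\mathcal S^*$. The map $\eta(x)=([x],x)$ preserves the parts, $<$ and $R$, and hence also $\to$. Apply Lemma~\ref{l:code}.
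\end{proof}

\begin{thm}
$\mathcal S^*$ has the expansion property.
\end{thm}

\begin{proof}
The two-element members of $\mathcal S^*$ are the non-edge and four adjacent pairs $x<y$, one for each value of $(R(x,y),R(y,x))$. We show that all of them occur in every expansion of $C_4\in\mathcal S$, so that Lemma~\ref{l:exp} applies.

Let the parts be $\{x_0,x_1\}<\{y_0,y_1\}$. In $C_4$ we have $E(x_i,y_0)\ne E(x_i,y_1)$, so \eqref{e:semi} gives $R(x_i,y_0)\ne R(x_i,y_1)$. Likewise $R(y_j,x_0)\ne R(y_j,x_1)$. Thus $R(x_i,y_j)$ can be prescribed by the choice of $j$ alone, and $R(y_j,x_i)$ by the choice of $i$ alone.
\end{proof}

\section{Conclusion}\label{s:end}

For every $\m F$ in Cherlin's list, we have found an expansion class $\K^*$ of $\K=\age(\m F)$ that is a Ramsey class with the expansion property. It remains to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For finite $\m F$, the structure $\m F^*$ was given in Section~\ref{s:basic}. The space of expansions is then a copy of the finite group $\aut(\m F)$, which is its own universal minimal flow. So let $\m F$ be infinite. A hereditary Ramsey class of rigid structures has the amalgamation property \cite{N,KPT}, so $\K^*$ has a Fra\"iss\'e limit $\m F^*$.

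We claim that if $\m A\subseteq\m B$ are in $\K$, then every expansion $\m A^*$ of $\m A$ extends to an expansion of $\m B$. Let $\m W\subseteq\m F$ be a witness for $\m A$. By homogeneity there is a finite $\m D$ with $\m W\subseteq\m D\subseteq\m F$ such that every embedding of $\m A$ into $\m W$ extends to an embedding of $\m B$ into $\m D$. Take any expansion of $\m D$, embed $\m A^*$ in its restriction to $W$, extend this embedding to $\m B$, and pull the expansion back. This proves the claim.

The directed graph underlying $\m F^*$ has age $\K$. By the claim and the homogeneity of $\m F^*$, every embedding of $\m A$ into this graph extends to $\m B$. The graph is therefore the Fra\"iss\'e limit of $\K$, and we may identify it with $\m F$.

Theorem~\ref{t:NVT} now applies. Since $\m F$ is homogeneous, an expansion of $\m F$ lies in the orbit closure of $\m F^*$ exactly when its finite substructures belong to $\K^*$.
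\end{proof}

The table lists the expansions. They are those of \cite{JLNW}, up to inessential changes of language; for instance, we order $I_\omega[C_3]$ lexicographically, like the other products.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|p{0.6\textwidth}|}
\hline
$\m F$ & Added relations\\
\hline\hline
finite & a label for each vertex, and a fixed order\\
\hline
$I_\omega$, $\Gamma_n$, $\mathcal T$-generic & an arbitrary linear order\\
\hline
$\Q$, $\mathcal P$ & a linear extension\\
\hline
$\m S(2)$, $\m S(3)$, $\mathcal P(3)$ & two or three labels, and a linear extension of the associated order $\prec$\\
\hline
$\m T[I_n]$, $I_n[\m T]$ & the labels of both factors, and the lexicographic order\\
\hline
$\hat{\m T}$ & two labels, and the lexicographic order\\
\hline
$n*I_\omega$, $n<\omega$ & labels for the parts, and an order increasing with the labels\\
\hline
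$\omega*I_\omega$ & a convex order\\
\hline
semigeneric & a convex order, and a relation $R$ as in \eqref{e:semi}\\
\hline
\end{tabular}
\end{center}

\medskip

Nothing in Lemma~\ref{l:exp} is specific to directed graphs. With $k$-tuples in place of pairs, its proof shows that for a Ramsey expansion in a finite language of arity at most $k$, the expansion property need only be tested on structures with at most $k$ elements.

\end{document}
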